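# Optimal feedback charging of open spin-chain quantum batteries: the exact limit of local detection and its violation by joint detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chain of $N$ decaying spins whose emission is detected with efficiency $\eta$ and used for feedback charging. Yao and Shao optimized a two-parameter family of homodyne protocols for this battery, analytically for two spins and numerically for up to six. We solve that family for every $N$ and then remove the restriction to it. If the light of each spin is measured separately, no protocol can sustain a mean excited population above $1/(2-\eta)$, even with adaptive measurements, unlimited classical memory and arbitrary entangling control. The bound is attained at zero temperature, has a sharp finite-temperature form, and fixes the optimal stored energy to first order in the spin coupling. An exactly solvable protocol that interferes the light of two spins exceeds it for every $0<\eta<1$, and we bound the gain available from such interference. We also show that the critical coupling at which feedback was found to fail disappears when the feedback axis is tilted.

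## I. Introduction

A quantum battery [1,2] in contact with a reservoir loses its charge by spontaneous emission. The emitted light carries information about the battery, and feedback can use this information to compensate the loss [3]. For one two-level atom, a field proportional to the homodyne current stabilizes the polarization $\langle\sigma^z\rangle=\eta/(2-\eta)$ [4]. Mitchison, Goold and Prior used such an atom as a charger [5].

Yao and Shao applied this feedback to every site of an $XXX$ chain [6]. For $\eta=1$ they proved that two spins can be fully charged, and they confirmed this numerically for up to six spins. For $\eta<1$ they found a reduced charge, and a critical coupling beyond which their feedback gives no benefit. Feedback charging has since been studied for atoms that decay collectively into a waveguide [7]. Here we keep the independent reservoirs of Ref. [6].

These works optimize within a chosen family of controllers, which leaves open whether a better controller exists. For one atom, Wiseman, Mancini and Wang showed that a particular Bayesian controller also gives $\eta/(2-\eta)$ [8]. Optimal control with inefficient detection has been established for the different task of purifying one qubit [9]. The general fidelity bounds of Ref. [10] require a limited control strength and do not depend on $\eta$. Entropy balances for continuous feedback have given cooling limits for Gaussian systems [11]. We use an entropy balance as well, and make it sharp for any number of interacting spins under unrestricted control.

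Section II defines the battery and the admissible protocols. Section III gives the solution for $N$ spins, the optimum under local detection, a joint-detection protocol that exceeds it, and the treatment of strong coupling. Section IV summarizes, and the appendices contain the proofs.

## II. Spin-chain battery under general feedback

### A. Master equation

The battery Hamiltonian is ($\hbar=1$, $h>0$, $J\ge0$)

$$H_B=\frac h2\sum_{j=1}^N\sigma_j^z+J\sum_{j=1}^{N-1}\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1}.\tag{1}$$

Each spin decays at rate $\Gamma$. As in Ref. [6], a fraction $\eta_c\ge\eta$ of its light is collected, and the rest enters a reservoir with occupation $n_T$. We set

$$\nu=(1-\eta_c)n_T,\qquad \beta=1-\eta+\nu,$$

and work in the frame rotating at frequency $h$.

The collected light may pass through an interferometer before homodyne detection. The detected channels are then $c_k=\sum_jM_{kj}\sigma_j^-$ with $M^\dagger M=\mathbb 1_N$, and Ref. [6] corresponds to $M=\mathbb 1$. Apart from Hamiltonian terms, the conditional state obeys [3]

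$$d\rho=\mathcal L\rho\,dt+\sqrt{\eta\Gamma}\sum_k\mathcal H[c_k]\rho\,dw_k,\qquad \mathcal L=\Gamma\sum_j\big\{(1+\nu)\mathcal D[\sigma_j^-]+\nu\mathcal D[\sigma_j^+]\big\}.\tag{2}$$

Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, $\mathcal H[c]\rho=c\rho+\rho c^\dagger-\langle c+c^\dagger\rangle\rho$, and the $dw_k$ are independent real Wiener increments.

The currents are $I_k=\langle c_k+c_k^\dagger\rangle+\dot w_k/\sqrt{\eta\Gamma}$. With a static Hamiltonian $H$ and a feedback Hamiltonian $\sum_kI_kF_k$, the averaged state obeys [3]

$$\dot\rho=-i[H,\rho]+\mathcal L\rho+\sum_k\Big\{-i[F_k,c_k\rho+\rho c_k^\dagger]+\frac1{\eta\Gamma}\mathcal D[F_k]\rho\Big\}.\tag{3}$$

### B. Admissible protocols

Divide a time interval $[0,T]$ into bins of length $\delta$. In a *local-detection protocol*, each bin has three steps.

1. **Loss.** The chain evolves for a time $\delta$ under the unobserved part of the dissipation, $\mathcal L_u=\Gamma\sum_j\{\beta\mathcal D[\sigma_j^-]+\nu\mathcal D[\sigma_j^+]\}$.
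2. **Detection.** Each spin, if excited, emits into its own vacuum mode with probability $\epsilon=1-e^{-\eta\Gamma\delta}$. The modes are measured one at a time. Each measurement is arbitrary and may depend on all earlier outcomes from all spins.
3. **Control.** An arbitrary $N$-spin unitary is applied. It may depend on the whole record, and it includes the free evolution.

The limit $\delta\to0$ contains homodyne detection, heterodyne detection and photon counting, combined with Markovian, delayed or state-based feedback.

In a *joint homodyne protocol*, steps 1 and 2 are replaced by Eq. (2), with $M$ chosen in each bin from the past record. Neither class has auxiliary quantum systems. This restriction is needed, since a supply of fresh excited spins would make charging trivial.

### C. Performance parameters

Let $n_j=\sigma_j^+\sigma_j^-$. We use the polarization $z=N^{-1}\sum_j\langle\sigma_j^z\rangle$, the populations $p=(1+z)/2$ and $q=1-p$, and the energy $E=\langle H_B\rangle$. For a battery that starts in its ground state, the utilization rate of Ref. [6] is $R=(E-E_{\min})/(E_{\max}-E_{\min})$. If $\Pi_j$ is the singlet projector on bond $j$, then

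$$E_{\max}-H_B=h\sum_j(1-n_j)+4J\sum_j\Pi_j .\tag{4}$$

A general protocol need not have a steady state, so we assess it by the state $\bar\rho$ averaged over records and time. For local detection,

$$\bar\rho=\frac1T\sum_l\int_0^\delta e^{t\mathcal L_u}\rho_l\,dt,$$

where $\rho_l$ is the record-averaged state at the start of bin $l$. Bars denote values in $\bar\rho$. The *stationary limit* means $\delta\to0$ and $T\to\infty$. If the protocol relaxes to a steady state, $\bar\rho$ tends to that state.

## III. Optimal charging

The results are expressed through

$$s=\sqrt{1+4\eta\nu},\qquad z_*=\frac{\eta}{1-\eta+s},\qquad E_*=\frac{Nh}2z_*+(N-1)Jz_*^2,\tag{5}$$

with $p_*=1-q_*=(1+z_*)/2$. At zero temperature, $p_*=1/(2-\eta)$.

### A. Homodyne feedback for any number of spins

The protocol of Ref. [6] has $c_j=\sigma_j^-$ and $F_j=\chi\Gamma(\sigma_j^x\sin\alpha+\sigma_j^y\cos\alpha)$. Define

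$$A=-1-2\chi\cos\alpha,\qquad B=1+2\nu+2\chi\cos\alpha+2\chi^2/\eta .\tag{6}$$

**Theorem 1.** *For every $N\ge2$ and every $J$, this protocol gives $\dot z=\Gamma(A-Bz)$. If $\eta<1$, every initial state converges to $[(\mathbb 1+\frac AB\sigma^z)/2]^{\otimes N}$. The choice $\alpha=\pi$, $\chi=\chi_*\equiv(1+s)/2$ gives $z=z_*$ and $E=E_*$. If $\eta=1$, this choice charges the battery fully, with*

$$1-R(t)\le9e^{-\Gamma t}.\tag{7}$$

The proof is in Appendix A. Full charging therefore holds for all chain lengths, in a time bounded independently of $N$ and $J$. The final state is pure, so all of its stored energy can be extracted.

### B. The optimum over all local-detection protocols

**Theorem 2.** *Let $0<\eta<1$ and $\Lambda=s\,\mathrm{artanh}(z_*)/z_*\ge1$. For every $N\ge1$, every initial state and every local-detection protocol,*

$$\bar z+\frac1{2\Lambda N}\sum_ju_j^2\;\le\;z_*+\frac{\ln2}{\Lambda\Gamma T}+\beta\Gamma\delta,\qquad u_j=\big\|q_*\sigma_j^-\bar\rho-p_*\bar\rho\,\sigma_j^-\big\|_1 .\tag{8}$$

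*In the stationary limit the largest attainable polarization is exactly $z_*$, and it is attained only if $\bar\rho=[(\mathbb 1+z_*\sigma^z)/2]^{\otimes N}$. The optimal energy satisfies*

$$E_*\le E_{\rm opt}\le E_*+\min\Big\{(N-1)J(1-z_*^2),\ \frac{64\Lambda NJ^2}{h}\Big\}.\tag{9}$$

Appendix B gives the proof, which rests on the following balance. Unobserved decay of an inverted spin raises the entropy of the conditional state, detection lowers it, and control leaves it unchanged. Above $z_*$ the increase wins, whatever the correlations between the spins. Since the entropy cannot exceed $N\ln2$, such a polarization cannot be sustained.

Equation (8) does not involve $H_B$, so it also covers the $XY$ and $XYZ$ chains of Ref. [6] and any other interaction. For the $XXX$ chain, Eq. (4) shows that at least $Nhq_*$ of the capacity stays empty on average. Equation (9) determines the optimal energy per spin up to order $J^2/h$, uniformly in $N$.

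The limit is relevant to existing experiments. At $\eta=0.35$ it allows an excitation of at most $60.6\%$, and the single-qubit experiment of Ref. [12] reached $59\%$ at this efficiency.

### C. Exceeding the limit by joint detection

Now mix the light of two spins on a balanced beam splitter and detect orthogonal quadratures at the outputs:

$$c_1=\frac{\sigma_1^-+\sigma_2^-}{\sqrt2},\qquad c_2=\frac{i(\sigma_1^--\sigma_2^-)}{\sqrt2}.\tag{10}$$

This measurement is known from entanglement generation [13]. We feed the currents back through $F_k=i\chi_*\Gamma(c_k^\dagger-c_k)$, which involves only single-spin fields. We also add a static pair drive $\Gamma(G-\chi_*)K$, where $K=i(\sigma_1^+\sigma_2^+-\sigma_1^-\sigma_2^-)$ and $G$ is a real parameter.

A longer chain is divided into pairs, and the control cancels the bonds between different pairs during charging. If $N$ is odd, the last spin is decoupled and charged as in Theorem 1.

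**Theorem 3.** *Let $0<\eta<1$, $m=\chi_*^2/\eta-\chi_*>0$ and $G=mz_*/2$. Each pair converges to a steady state with polarization*

$$z_{\rm pair}=z_*\left[1-\frac{m^2z_*^2}{(1+2\nu)(1+2\nu+4m)}\right]^{-1}>z_* .\tag{11}$$

*The energy of the chain exceeds $E_*$ for every $N\ge2$, every $J\ge0$ and every temperature.*

At zero temperature, Eq. (11) becomes

$$z_{\rm pair}=\frac{\eta}{2-\eta}\left[1-\frac{\eta(1-\eta)^2}{(2-\eta)^2(4-3\eta)}\right]^{-1}.\tag{12}$$

For $\eta=1/2$ this gives $15/44$, compared with $z_*=1/3$.

Appendix C derives these results. At $G=0$ the joint feedback already gives $z=z_*$, and it also creates a coherence between $|{\uparrow\uparrow}\rangle$ and $|{\downarrow\downarrow}\rangle$. A small positive $G$ converts this coherence into population. By Theorem 2, no control can reproduce this polarization with local detection.

The gain in this example is about $2\%$. The next result, proved in Appendix D, limits what larger interferometers could add.

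**Theorem 4.** *Let $0<\eta<1$ and $\kappa=\eta/(1-\eta)$, and let $\theta\in(0,1)$ solve $\eta\theta^2=(1-\eta)(1-\theta)$. For every $N$ and every temperature, every joint homodyne protocol obeys, in the stationary limit,*

$$\bar z\le\min\Big\{\frac{1-\theta^2}{1+\theta^2},\ \frac\kappa2+2\kappa^2\Big\}.\tag{13}$$

Full charging thus remains impossible for $\eta<1$. Combining Theorems 1 and 4 at zero temperature gives the best joint polarization in both limits, uniformly in $N$:

$$z=\frac\eta2+O(\eta^2)\quad(\eta\to0),\qquad 1-z=2(1-\eta)+O\big((1-\eta)^{3/2}\big)\quad(\eta\to1).$$

### D. Strong spin coupling

Let $\nu=0$ and $\eta<1$. The steady states of Theorem 1 have $-1\le z\le z_*$, and their energy is convex in $z$. The best of them is therefore either $z=z_*$ or $z=-1$, the latter meaning no feedback. These two have equal energy at

$$J_c=\frac{N}{N-1}\,\frac{2-\eta}{4(1-\eta)}\,h .\tag{14}$$

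This is the critical coupling for energy storage found in Ref. [6], now for all $N$. It reproduces both the two-spin formula and the numerical value $J_c=2h$ for $N=4$, $\eta=0.8$ reported there.

The threshold comes from restricting the feedback axis to the $xy$ plane. Feedback with a $\sigma^z$ component was used for one qubit in Ref. [12]. Appendix E shows that such feedback, with local detection and a constant field, stabilizes the chain at any $p\in(0,p_*]$ with

$$E_{\max}-E=Nh(1-p)+4(N-1)J(1-\eta)p^2 .\tag{15}$$

The endpoints $p=0$ and $p=p_*$ are the two options above. For every $J>J_c/2$ the minimum lies strictly between them, at $p=p_*J_c/(2J)$, where

$$E_{\max}-E=Nh\Big(1-\frac{p_*J_c}{4J}\Big).\tag{16}$$

The energy then exceeds that of the all-down state by $N^2h^2/[16(N-1)J(1-\eta)]$. This is positive and increases with $\eta$ however large $J$ is, so there is no critical coupling. For $N=4$, $\eta=0.8$ and $J=2h$, the unfilled capacity falls from $4h$ to $19h/6$.

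## IV. Summary

We have found the largest polarization that feedback can sustain in a spin battery under local detection, for every size, efficiency and temperature. Simple homodyne feedback attains it, and memory, adaptive measurement and entangling control cannot raise it. Interfering the light of two spins does raise it, for every efficiency between zero and one. At strong coupling, a tilted feedback axis stores more energy than every protocol in the family of Ref. [6].

Two optima are bounded here but not determined exactly: the energy at finite $J/h$, and the polarization under joint homodyne detection at intermediate $\eta$. Photon counting behind an interferometer is not covered by Theorem 4.

## Appendix A: Steady state of the $N$-site chain

We set $\Gamma=1$ in all appendices. We use Frigerio's theorem [14] in the following form. Suppose a finite-dimensional Lindblad equation has a full-rank stationary state, and only multiples of the identity commute with all jump operators and their adjoints. Then every state converges to that stationary state.

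For Hermitian $F$, direct expansion gives

$$-i[F,c\rho+\rho c^\dagger]=\big(\mathcal D[c-iF]-\mathcal D[c]-\mathcal D[F]\big)\rho-\tfrac i2[c^\dagger F+Fc,\rho].\tag{A1}$$

Apply this to $\sqrt\eta\,c$ and $F/\sqrt\eta$. For the protocol of Theorem 1, Eq. (3) takes Lindblad form with jump operators $\sqrt\beta\,\sigma_j^-$, $\sqrt\nu\,\sigma_j^+$ and

$$\eta^{-1/2}\big[(\eta+\chi e^{-i\alpha})\sigma_j^--\chi e^{i\alpha}\sigma_j^+\big].$$

The Hamiltonian correction is proportional to $\sum_jn_j$.

The cross terms $\sigma_j^\pm\rho\,\sigma_j^\pm$ vanish on diagonal states and never contribute to $\langle\sigma_j^z\rangle$. The remaining terms flip each spin up at rate $\nu+\chi^2/\eta$ and down at rate $1+\nu+2\chi\cos\alpha+\chi^2/\eta$. The difference of these rates is $A$ and their sum is $B$. The Hamiltonian conserves $\sum_j\sigma_j^z$, so $\dot z=A-Bz$.

The product state with $z=A/B$ is annihilated by each local dissipator. It is a function of $\sum_j\sigma_j^z$, so it also commutes with the Hamiltonian and is stationary. (Reference [5] uses a similar product ansatz.) For $\eta<1$ and $|A|<B$, Frigerio's theorem gives convergence. For $|A|=B$, convergence follows directly from $z\to\pm1$.

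At $\alpha=\pi$ and $\chi=\chi_*$, the relation $\chi_*^2-\chi_*=\eta\nu$ gives $A=s$ and $B=s(2\chi_*/\eta-1)$. Hence $A/B=z_*$.

For $\eta=1$ we have $\nu=0$ and $A=B=1$, so $\sum_j\langle1-n_j\rangle\le Ne^{-t}$. Using $\Pi_j\le2-n_j-n_{j+1}$ in Eq. (4) gives $E_{\max}-E\le(h+8J)Ne^{-t}$. The all-down and Néel states show that $E_{\max}-E_{\min}\ge N\max(h,J)$. Equation (7) follows.

## Appendix B: Entropy balance for local detection

Let $S$ be the von Neumann entropy of the conditional state, and put $x=p_*/q_*>1$.

### 1. Entropy produced by loss

Let $\rho$ have eigenvalues $\lambda_a>0$, and let $L_{ab}$ be the matrix elements of an operator $L$ in its eigenbasis. The generator $\mathcal D[L]$ changes $S$ at the rate

$$\Sigma_L=\sum_{ab}|L_{ab}|^2\lambda_b\ln(\lambda_b/\lambda_a).\tag{B1}$$

The inequality $\ln t\ge1-1/t$, taken at $t=\sqrt{u/v}$, gives

$$u\ln(u/v)\ge u-v+(\sqrt u-\sqrt v)^2 .$$

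With $u=\lambda_b$ and $v=x\lambda_a$, it follows that

$$\Sigma_L\ge(1+\ln x)\langle L^\dagger L\rangle-x\langle LL^\dagger\rangle+\|\Xi\|_2^2,\qquad \Xi=L\sqrt\rho-\sqrt x\sqrt\rho\,L .\tag{B2}$$

This holds with any positive number in place of $x$. Since $L\rho-x\rho L=\Xi\sqrt\rho+\sqrt x\sqrt\rho\,\Xi$, Hölder's inequality gives

$$\|\Xi\|_2^2\ge\frac{\|L\rho-x\rho L\|_1^2}{(1+\sqrt x)^2}\ge\frac{1+x}2\,\|q_*L\rho-p_*\rho L\|_1^2 .$$

Apply Eq. (B2) to $L=\sigma_j^-$. Apply it also to $L=\sigma_j^+$, with $1/x$ in place of $x$ and the last term dropped. During step 1 we obtain

$$\dot S\ge\sum_j\Big[\ell_1(p_j)+\frac{\beta(1+x)}2u_j(\rho)^2\Big],\tag{B3}$$

where $p_j=\langle n_j\rangle$, $u_j(\rho)$ is the norm in Eq. (8) evaluated on $\rho$, and

$$\ell_1(p)=\beta(p\ln x+p-xq)+\nu(-q\ln x+q-p/x).$$

The affine function $\ell_1$ is the tangent to $(\beta p-\nu q)\ln(p/q)$ at $p_*$. Its slope is positive because $\beta>\nu$ and $x>1$. The time-integrated form of Eq. (B3) extends to singular states by continuity.

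### 2. Entropy removed by detection

Consider the measurement on spin $j$, with outcome probabilities $P_k$ and resulting states $\rho_k$. It is a channel from spin $j$ to that spin and a classical register. By strong subadditivity [15], it cannot increase the mutual information with the other spins. Written in terms of entropies, this says

$$S(\rho)-\sum_kP_kS(\rho_k)\le S(\rho^{(j)})-\sum_kP_kS(\rho_k^{(j)}),\tag{B4}$$

where the superscript denotes the reduced state of spin $j$. It therefore suffices to treat one spin.

We may assume that the measurement has rank-one elements, because the controller can ignore the extra outcomes of a refinement. The Kraus operators on the spin are then

$$V_k=e_k\big(\sqrt{1-\epsilon}\,n+1-n\big)+e_k'\sqrt\epsilon\,\sigma^-,\qquad\sum_k|e_k|^2=1,$$

where $e_k$ and $e_k'$ are the overlaps of the measured vector with the zero- and one-photon states. Sums become integrals for continuous outcomes.

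Each $V_k$ is triangular, so $|\det V_k|=|e_k|^2\sqrt{1-\epsilon}$. The quantity $C=2\sqrt{\det\rho^{(j)}}$ therefore obeys

$$\sum_kP_kC_k=\sum_k|\det V_k|\,C=e^{-\eta\delta/2}C\tag{B5}$$

for every measurement. This determinant rule is familiar from the decay of concurrence along quantum trajectories [16].

The entropy of a qubit is an increasing convex function $\mathcal S(C)$ [17]. By Jensen's inequality and convexity, the right side of Eq. (B4) is at most

$$\mathcal S(C)-\mathcal S(e^{-\eta\delta/2}C)\le\tfrac12\eta\delta\,C\mathcal S'(C).$$

The function $C\mathcal S'(C)$ is increasing, and $C\le2\sqrt{p_jq_j}$. Evaluating it at this upper value gives

$$S(\rho)-\sum_kP_kS(\rho_k)\le\eta\delta\,\mathcal G(p_j),\qquad \mathcal G(p)=\frac{pq\ln(p/q)}{p-q}=\int_0^1\frac{pq\,dt}{tp+(1-t)q}.\tag{B6}$$

The integrand is a weighted harmonic mean of $p$ and $q$, so $\mathcal G$ is concave. It is also symmetric about $p=1/2$. Hence $\mathcal G\le\ell_2$, where the tangent $\ell_2$ at $p_*$ has nonpositive slope.

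### 3. The balance

The function $\ell_1-\eta\ell_2$ is the tangent at $p_*$ to

$$(\beta p-\nu q)\ln\frac pq-\eta\mathcal G(p)=\frac{\mathrm{artanh}\,z}{2z}\Big[(2-\eta+4\nu)z^2+2(1-\eta)z-\eta\Big].\tag{B7}$$

The bracket vanishes at $z_*$, where its derivative with respect to $z$ is $2s$. Therefore

$$\ell_1(p)-\eta\ell_2(p)=\Lambda(z-z_*).\tag{B8}$$

The signs of the two slopes then imply $\eta|\ell_2'|\le2\Lambda$. The vanishing of Eq. (B7) at $p_*$ also gives $\beta x-\nu=\eta p_*/z_*\ge\eta$, and hence $\beta(1+x)\ge1$.

Now add Eqs. (B3) and (B6) over all spins and bins, and average over records. We use four facts.

- Step 3 leaves $S$ unchanged.
- The functions $\ell_1$ and $\ell_2$ are affine, so only mean populations enter. Measurements on other spins do not change the mean population of spin $j$.
- The function $u_j(\rho)^2$ is convex, so its average is at least its value at $\bar\rho$.
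- During step 1, $|\dot p_j|\le\beta$. The population in Eq. (B6) thus differs from its bin average by at most $\beta\delta/2$, which changes $\eta\ell_2$ by at most $\Lambda\beta\delta$.

The total increase of the mean entropy is at most $N\ln2$, so

$$N\ln2\ge T\Big[N\Lambda(\bar z-z_*-\beta\delta)+\frac12\sum_ju_j^2\Big].$$

This is Eq. (8). Theorem 1 shows that $z_*$ is attained.

### 4. The optimal state and its energy

Let $O$ act on the spins other than $j$. Taking the trace of $q_*\sigma_j^-\bar\rho-p_*\bar\rho\sigma_j^-$ against $\sigma_j^+O$ and against $\sigma_j^zO$ gives

$$|\langle(\sigma_j^z-z_*)O\rangle|\le2u_j\|O\|,\qquad|\langle\sigma_j^-O\rangle|\le u_j\|O\| .\tag{B9}$$

If $\bar z=z_*$ in the stationary limit, all $u_j$ vanish. Equation (B9) then forces the stated product form.

In general, write

$$\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1}-z_*^2=2(\sigma_j^-\sigma_{j+1}^++{\rm H.c.})+(\sigma_j^z-z_*)\sigma_{j+1}^z+z_*(\sigma_{j+1}^z-z_*).$$

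By Eq. (B9), its expectation is at most $6u_j+2u_{j+1}$. Combining this with the stationary limit of Eq. (8) yields

$$\bar E-E_*\le\sum_j\Big(8Ju_j-\frac h{4\Lambda}u_j^2\Big)\le\frac{64\Lambda NJ^2}h .$$

The other upper bound in Eq. (9) follows from $\bar z\le z_*$ and $\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1}\le1$. The lower bound is Theorem 1.

## Appendix C: Steady state of a jointly detected pair

Let $Y_k=i(c_k^\dagger-c_k)$, so that $Y_1=-(\sigma_1^y+\sigma_2^y)/\sqrt2$ and $Y_2=(\sigma_1^x-\sigma_2^x)/\sqrt2$. We have $c_k-iY_k=c_k^\dagger$ and $c_1^2=c_2^2=\sigma_1^-\sigma_2^-$. Using Eq. (A1) with $F=Y_k$, Eq. (3) becomes

$$\dot\rho=-i[J\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2+GK,\rho]+\sum_{j=1}^2\big\{(1+\nu-\chi_*)\mathcal D[\sigma_j^-]+(\nu+\chi_*)\mathcal D[\sigma_j^+]\big\}\rho+m\sum_{k=1}^2\mathcal D[Y_k]\rho .\tag{C1}$$

All rates are nonnegative, since $\chi_*-1=\eta\nu/\chi_*\le\nu$. The span of the jump operators contains $\sigma_1^\pm$ and $\sigma_2^\pm$. The support of a stationary state is invariant under the jump operators, so such a state has full rank. Frigerio's theorem then gives uniqueness and convergence.

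Define

$$v=\tfrac12\langle\sigma_1^x\sigma_2^x-\sigma_1^y\sigma_2^y\rangle,\qquad\zeta=\langle\sigma_1^z\sigma_2^z\rangle .$$

The exchange term conserves $z$, $v$ and $\zeta$. The term $GK$ contributes $2G(v,-z,0)$ to $(\dot z,\dot v,\dot\zeta)$, and the last term of Eq. (C1) contributes $-2m(z,\,v-\zeta,\,2\zeta-2v)$. Adding the single-spin terms gives the closed system

$$\begin{aligned}\dot z&=A-Bz+2Gv,\\ \dot v&=-Bv+2m\zeta-2Gz,\\ \dot\zeta&=2Az-2B\zeta+4mv,\end{aligned}\tag{C2}$$

with $A=s$, $B=1+2\nu+2m$ and $A/B=z_*$. Its stationary solution is

$$\zeta=\frac{Az+2mv}B,\qquad v=\frac{2z(mA-GB)}{B^2-4m^2},\qquad\frac Az=B-\frac{4G(mA-GB)}{B^2-4m^2}.\tag{C3}$$

The last expression is smallest at $G=mz_*/2$, which gives Eq. (11). The bracket in Eq. (11) is at least $3/4$, because $mz_*\le A/2$ and $B^2-4m^2\ge(1+2\nu)^2\ge A^2$.

It remains to compare the energies. At this value of $G$ we have $v>0$, so $\zeta>z_*^2$. The correlator $\langle\sigma_1^x\sigma_2^x+\sigma_1^y\sigma_2^y\rangle$ decays to zero at rate $B$. A bond inside a pair therefore has energy $J\zeta\ge Jz_*^2$.

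Equation (C1) is invariant under exchange of the spins and under a common $\pi$ rotation about the $z$ axis. By uniqueness, each spin has Bloch vector $(0,0,z_{\rm pair})$. Each remaining bond joins uncorrelated spins and so has energy at least $Jz_*^2$. The Zeeman energy strictly exceeds $Nhz_*/2$, and hence $E>E_*$.

## Appendix D: Bounds for joint homodyne detection

In the eigenbasis of a full-rank conditional state, define

$$W_{ab}=\sum_j|(\sigma_j^-)_{ab}|^2=\sum_k|(c_k)_{ab}|^2,\qquad g_{ab}=\frac{\ln\lambda_a-\ln\lambda_b}{\lambda_a-\lambda_b},$$

with $g_{ab}=1/\lambda_a$ when the eigenvalues coincide. Then $\sum_{ab}W_{ab}\lambda_b=Np$ and $\sum_{ab}W_{ab}\lambda_a=Nq$.

Itô's formula reads $dS=-{\rm Tr}(d\rho\ln\rho)-\frac12\sum_{ab}g_{ab}|d\rho_{ab}|^2$. With $X=c+c^\dagger$, expansion of the square gives

$$\Sigma_c-\tfrac12\sum_{ab}g_{ab}|(\mathcal H[c]\rho)_{ab}|^2=\tfrac12\langle X\rangle^2-\tfrac12\sum_{ab}\lambda_a\lambda_bg_{ab}|X_{ab}|^2 .$$

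The part of $\mathcal L$ proportional to $\nu$ is unital and cannot lower $S$. The drift $\mu$ of $S$ therefore satisfies

$$\mu\ge(1-\eta)\Sigma-\eta\mathcal I,\qquad\Sigma=\sum_j\Sigma_{\sigma_j^-},\qquad\mathcal I=\tfrac12\sum_{k,a,b}\lambda_a\lambda_bg_{ab}|(X_k)_{ab}|^2 .\tag{D1}$$

**First bound.** Put $y_{ab}=\lambda_a/\lambda_b$. The inequality

$$|X_{ab}|^2\le(1+\sqrt{y_{ab}})|c_{ab}|^2+(1+\sqrt{y_{ba}})|c_{ba}|^2$$

turns Eq. (D1) into

$$\mu\ge\sum_{ab}W_{ab}\lambda_b\Psi(y_{ab}),\qquad\Psi(y)=-(1-\eta)\ln y-\eta\frac{y\ln y}{\sqrt y-1}.$$

The function $\Psi$ is convex, because

$$\frac{y\ln y}{\sqrt y-1}=2\int_0^\infty\frac{y}{\sqrt y+t}\,\frac{dt}{1+t}$$

and $y/(\sqrt y+t)$ is concave in $y$. Moreover $\Psi(\theta^2)=0$ and $\Psi(1)=-2\eta$, so $\Psi'(\theta^2)<0$. Bounding $\Psi$ by its tangent at $\theta^2$ gives

$$\mu\ge N|\Psi'(\theta^2)|\,(\theta^2p-q).\tag{D2}$$

**Second bound.** The logarithmic mean is at least the geometric mean, so $\lambda_a\lambda_bg_{ab}\le\sqrt{\lambda_a\lambda_b}\le(\lambda_a+\lambda_b)/2$. Hence

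$$\mathcal I\le\tfrac12\sum_k\langle X_k^2\rangle=\frac N2+{\rm Re}\sum_j\langle\sigma_j^-Q_j\rangle,\qquad Q_j=\sum_{i\ne j}(M^TM)_{ji}\sigma_i^- .$$

The off-diagonal part of $M^TM$ has norm at most 2. The operators $O_j=n_jQ_j$ therefore satisfy $\sum_j(O_j^\dagger O_j+O_jO_j^\dagger)\le4N$. They also satisfy $\sigma_j^-Q_j=[\sigma_j^-,O_j]$, whose expectation is $\sum_{ab}(\lambda_a-\lambda_b)(\sigma_j^-)_{ab}(O_j)_{ba}$. By the Cauchy–Schwarz inequality,

$$\Big|\sum_j\langle\sigma_j^-Q_j\rangle\Big|^2\le4N\sum_{ab}W_{ab}\frac{(\lambda_a-\lambda_b)^2}{\lambda_a+\lambda_b}\le8N\sum_{ab}W_{ab}\big(\sqrt{\lambda_a}-\sqrt{\lambda_b}\big)^2\le8N^2d,$$

where $d=\Sigma/N-z\ge0$. The last step is Eq. (B2) with $x$ replaced by 1. Thus

$$\frac\mu N\ge(1-\eta)(z+d)-\frac\eta2-\eta\sqrt{8d}\ge(1-\eta)\Big(z-\frac\kappa2-2\kappa^2\Big).\tag{D3}$$

**Integration.** Both (D2) and (D3) have the form $\mu\ge NC_0(z-z_0)$, where $C_0>0$ depends only on $\eta$ and $z_0$ is the corresponding entry of Eq. (13).

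A full-rank state stays full rank under Eq. (2), since the unnormalized solution dominates $V_t\rho(0)V_t^\dagger$ with an invertible propagator $V_t$. Stop the process when the smallest eigenvalue reaches a threshold, take expectations, and send the threshold to zero. Because $S$ and $z$ are bounded, this gives

$$\bar z\le z_0+\frac{\ln2}{C_0T}$$

for every $\delta$. For a fixed protocol, $\bar z$ is linear in the initial state, so the bound extends to singular initial states. This proves Theorem 4.

## Appendix E: Tilted feedback

Let $\nu=0$, $\eta<1$ and $0<p\le p_*$. Choose the Bloch vector

$$\mathbf r=(0,r_y,r_z),\qquad r_z=2p-1,\qquad r_y^2=4p[1-(2-\eta)p].$$

Its squared length is $r^2=1-4(1-\eta)p^2$, which lies in $(0,1)$. On each spin take $c=\sigma^-$ and $F=\boldsymbol\omega\cdot\boldsymbol\sigma/2$, and add a static term $\Omega\sigma^x/2$, with

$$\boldsymbol\omega=\frac{2\eta p}{r^2}(0,-r_z,r_y),\qquad\Omega=\frac{(p+\frac12)r_y}{r^2}.\tag{E1}$$

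At this state, the dissipative and feedback terms of Eq. (3) give the Bloch velocity

$$\mathbf d=\Big(0,-\frac{r_y}2,-2p\Big)+2p\,\boldsymbol\omega\times\hat{\mathbf x}+\frac{\boldsymbol\omega\times(\boldsymbol\omega\times\mathbf r)}{2\eta}=\Big(0,-\frac{r_y}2,-2p\Big)+\frac{2\eta p^2}{r^2}\mathbf r,$$

where we used $\boldsymbol\omega\times\mathbf r=-2\eta p\,\hat{\mathbf x}$. Substitution gives $\mathbf d\cdot\mathbf r=0$ and $\mathbf d=-\Omega\,\hat{\mathbf x}\times\mathbf r$. The static field therefore cancels $\mathbf d$.

The $N$-fold product of this state is invariant under permutations, so it commutes with the isotropic exchange and is stationary. It has full rank, and every $\sigma_j^-$ is a jump operator. By Frigerio's theorem it attracts all initial states. Its energy is $Nhr_z/2+(N-1)Jr^2$, which gives Eq. (15).

## References

[1] R. Alicki and M. Fannes, Phys. Rev. E **87**, 042123 (2013).

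[2] F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. **96**, 031001 (2024).

[3] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[4] J. Wang and H. M. Wiseman, Phys. Rev. A **64**, 063810 (2001). See also H. F. Hofmann, G. Mahler, and O. Hess, Phys. Rev. A **57**, 4877 (1998).

[5] M. T. Mitchison, J. Goold, and J. Prior, Quantum **5**, 500 (2021).

[6] Y. Yao and X. Q. Shao, Phys. Rev. E **106**, 014138 (2022), arXiv:2207.05926.

[7] X.-L. Yin, M. Guo, J. Huang, H.-W. J. Lee, and G. Zhang, arXiv:2511.07134.

[8] H. M. Wiseman, S. Mancini, and J. Wang, Phys. Rev. A **66**, 013807 (2002).

[9] Y. Jiang, X. Wang, L. Martin, and K. B. Whaley, arXiv:1910.02487.

[10] K. Kobayashi and N. Yamamoto, Phys. Rev. A **99**, 052347 (2019); E. O'Connor, H. Ma, and M. G. Genoni, arXiv:2503.19151.

[11] T. Yada, N. Yoshioka, and T. Sagawa, Phys. Rev. Lett. **128**, 170601 (2022); K. Kumasaki, T. Yada, K. Funo, and T. Sagawa, arXiv:2503.04270.

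[12] P. Campagne-Ibarcq *et al.*, Phys. Rev. Lett. **117**, 060502 (2016).

[13] C. Viviescas *et al.*, Phys. Rev. Lett. **105**, 210502 (2010); P. Lewalle *et al.*, arXiv:1910.01204; L. S. Martin and K. B. Whaley, arXiv:1912.00067.

[14] A. Frigerio, Commun. Math. Phys. **63**, 269 (1978).

[15] E. H. Lieb and M. B. Ruskai, J. Math. Phys. **14**, 1938 (1973).

[16] S. Vogelsberger and D. Spehner, Phys. Rev. A **82**, 052327 (2010).

[17] W. K. Wootters, Phys. Rev. Lett. **80**, 2245 (1998).
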